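# Data Informativeness Is Convex up to a Factor of Two: Near-Optimal Data Collection for General Optimization Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how to spend a data collection budget so as to identify the optimal decision of an optimization problem with uncertain parameters. Bennouna et al. (2026) characterized the required data for linear programs with uncertain costs and exact observations, and computing it is NP-hard. We treat arbitrary problems, including mixed-integer programs and programs with uncertain constraints, under noisy observations. Error is averaged over a log-concave prior, such as the uniform distribution on a convex uncertainty set.

Our main result is that the uncertainty a data set leaves about the optimal decision equals, within a factor of two, an explicit convex function of the data set. The factor depends on neither the dimension nor the task, and the function can be evaluated by simulation with a black-box solver. Up to an arbitrarily small additive error, this yields a polynomial-time 2-approximation for allocating precision in Bayesian experimental design with any bounded nonlinear target, and a 4-approximation for the probability of a wrong decision. For exact linear queries and a Gaussian prior, a second algorithm nearly matches the best $k$ queries with only a squared-logarithmic factor more.

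**Keywords:** data collection, optimization under uncertainty, Bayesian experimental design, value of information.

## 1. Introduction

A decision-maker who does not know the parameters of an optimization problem can usually pay to learn about them. Bennouna, Bennouna, Amin and Ozdaglar (2026) asked which measurements, fixed in advance, determine the optimal decision. For a linear program with uncertain costs and exact linear measurements, their answer is a span condition.

Their open problems include tasks beyond linear programs, uncertain constraints, other observation structures and efficient computation. They also raise the noisy case, where one must decide how precisely to measure each component. We address these five questions together. Three distinctions shape our approach.

*Every state vs. most states.* With noise, the optimal decision generally cannot be identified in every state of nature. Even without noise, the smallest data set that does so is NP-hard to compute (Ye, Amin and Ozdaglar 2026). We therefore ask on what fraction of the uncertainty set the data leads to the wrong decision.

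*Linear vs. arbitrary targets.* Classical design theory is convex because its targets are linear in the parameters. An optimal decision is typically a discontinuous function of the parameters, with exponentially many pieces. We assume nothing about this function beyond measurability.

*Local vs. global guarantees.* The value of information is not concave (Radner and Stiglitz 1984). A measurement can be nearly worthless until it is precise enough, or until it is combined with others. Greedy and gradient methods can therefore stall. We seek a guarantee against the best data set of the same cost.

**An Illustrating Example.** In the subway problem of Bennouna et al., a city commissions field studies before choosing a least-cost route. Suppose a study reports the cost of an edge with a variance inversely proportional to the money spent on it. A precise study of one edge may be useless while a competing route remains uncertain, and there are exponentially many routes. Our algorithm splits the budget using only simulation and shortest-path computations. The probability of choosing the wrong route is then at most four times the minimum over all splits, plus any prescribed tolerance.

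**Contributions.**

- **A convex characterization.** The residual variance $R(w)$ of the optimal decision given a data set $w$ satisfies $\Phi(w)\le R(w)\le 2\Phi(w)$ for an explicit convex function $\Phi$ (Theorem 1). This holds for every task, every log-concave prior, and all Gaussian, logistic, Poisson or other canonical exponential-family observations.
- **A tractable form.** The function $\Phi$ is, to any accuracy, the expected change in the optimal decision along a simple Markov chain (Theorem 2).
- **Near-optimal data collection.** We obtain constant-factor approximations with polynomially many calls to a solver and a log-concave sampler (Theorem 3).
- **Exact queries.** Under a Gaussian prior, a spectral algorithm nearly matches the best $k$ exact linear queries. Its overhead is polylogarithmic in the sensitivity of the task (Theorem 4).

### 1.1. Related Work

**Sufficient Data for Decisions.** For nondegenerate linear programs, Ye et al. (2026) learn exact queries that suffice for most costs drawn from an arbitrary distribution. They compare the size of their data set with the worst-case dimension. We compare with the best data set for the prior at hand. Maiti, Xu and Jamieson (2026) study the minimax complexity of finding a near-optimal decision with unrestricted linear costs.

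**Bayesian Experimental Design.** See Chaloner and Verdinelli (1995) and Rainforth et al. (2024) for surveys. Approximation algorithms are known for matrix criteria such as A-optimality (Allen-Zhu et al. 2021, Dereziński et al. 2020). Golovin, Krause and Ray (2010) give logarithmic guarantees for adaptive testing over a finite list of hypotheses. We know of no earlier constant-factor guarantee for allocating noisy measurements to an arbitrary nonlinear target.

**Information Inequalities.** Theorem 1 combines two classical tools. Its lower bound is the Cramér–Rao inequality optimized over the bias, an idea of Young and Westerberg (1971) developed by Ben-Haim and Eldar (2009). Its upper bound uses the variance inequality of Brascamp and Lieb (1976). Our contribution is that the two match for every target, and that the resulting quantity is convex in the design and computable. The equivalence resembles the strong converse inequalities for $K$-functionals in approximation theory (Ditzian and Ivanov 1993).

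**Dimension Reduction.** Active subspace methods minimize a gradient-based upper bound on the error (Constantine et al. 2014, Zahm et al. 2020), which can be far above the true error. De, Mossel and Neeman (2021) and Diakonikolas et al. (2024) use gradients of a smoothed function, with bounds that depend polynomially on smoothness and inverse accuracy. Algorithm 2 repeats such a step across scales, in the spirit of Hristache et al. (2001). Exact coordinate queries under a product prior are handled by submodular minimization (Blais et al. 2019), and we do not revisit them.

## 2. Problem Formulation

A task is an optimization problem whose unknown data form a vector $\theta\in\mathbb R^d$. This vector may contain costs, right-hand sides and constraint coefficients. A solver returns a decision $x^\star(\theta)$, which we assume is measurable in $\theta$.

**Uncertainty Model.** The parameter lies in an open convex set $\mathcal C$. It has a prior density $e^{-V}$, with $V$ convex on $\mathcal C$. Examples are the uniform distribution on a bounded $\mathcal C$ and any Gaussian restricted to $\mathcal C$. Relatively open sets are covered by working in their affine hull.

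**Data Collection Model.** There is a finite menu $\mathcal Q$ of experiments. The outcome of experiment $q$ has density
$$\exp\big(\theta^\top S_q(y)-\psi_q(\theta)\big)$$
with respect to a base measure, where $\psi_q$ is finite on $\mathbb R^d$. Its Fisher information is $I_q(\theta)=\nabla^2\psi_q(\theta)$. The main examples are:

- a noisy query $q^\top\theta+\mathcal N(0,\sigma_q^2)$, for which $I_q=qq^\top/\sigma_q^2$;
- a yes/no answer with log-odds $q^\top\theta$;
- a Poisson count with mean $\exp(q^\top\theta)$.

A *data set* $w\in\mathbb Z_+^{\mathcal Q}$ prescribes $w_q$ independent repetitions of each experiment, chosen before any outcome is seen. We write $Y$ for the outcomes and $M_w(\theta)=\sum_q w_qI_q(\theta)$ for the information matrix. Gaussian queries are *divisible* if any real precision $w_q/\sigma_q^2$ can be bought. In that case every $w\in\mathbb R_+^{\mathcal Q}$ counts as a data set.

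**Loss.** We compare decisions through $\ell(x,x')=\frac12\|\phi(x)-\phi(x')\|^2$, where $\phi$ takes values in the unit ball of the sequence space $\ell^2$. This includes the following metrics:

- the loss $\mathbf 1\{x\ne x'\}$ on a countable set of decisions, with orthonormal vectors $\phi(x)$;
- the Hamming distance between binary vectors, after scaling;
- the loss $1-e^{-|x-x'|/\varepsilon}$ on continuous decisions, since $e^{-|x-x'|/\varepsilon}$ is a positive definite kernel.

**Definition 1.** The *error* of a data set is $\mathrm{err}(w)=\inf_{\hat x}\mathbb E\,\ell(\hat x(Y),x^\star(\theta))$, where the infimum is over all, possibly randomized, decision rules. The data set is *$\delta$-sufficient* if $\mathrm{err}(w)\le\delta$.

As in Bennouna et al., this notion does not refer to a particular estimator. Put $F(\theta)=\phi(x^\star(\theta))$ and define the *residual variance*
$$R(w)=\mathbb E\,\big\|F(\theta)-\mathbb E[F(\theta)\mid Y]\big\|^2 .$$

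**Proposition 1.** *If $\ell$ is a metric, then $\mathrm{err}(w)\le R(w)\le 2\,\mathrm{err}(w)$.*

This is the argument of Cover and Hart (1967). We state our results for $R$. They hold for any measurable $F$ with $\|F\|\le1$. They therefore also cover mean squared error for any bounded target, such as a rescaled optimal value.

## 3. Characterizing Sufficient Data Sets

### 3.1. A Convex Characterization

For a positive semidefinite matrix $M$, write
$$|v|_{M^{-1}}^2=\sup_{u\in\mathbb R^d}\big(2u^\top v-u^\top Mu\big).\tag{1}$$
This equals $v^\top M^+v$ if $v$ is in the range of $M$, and $+\infty$ otherwise. For Gaussian queries, it is the variance of the best linear unbiased estimate of $v^\top\theta$.

Call $G=(G_i)_i:\mathcal C\to\ell^2$ *smooth* if $\mathbb E\|G(\theta)\|^2<\infty$ and every coordinate is continuously differentiable.

**Definition 2.** For $w\in\mathbb R_+^{\mathcal Q}$, let
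$$\mathcal E_w(G)=\mathbb E\sum_i|\nabla G_i(\theta)|^2_{M_w(\theta)^{-1}},\qquad \Phi(w)=\inf_{G\text{ smooth}}\Big\{\mathbb E\|F-G\|^2+\mathcal E_w(G)\Big\}.$$

Thus $\Phi(w)$ is small when the optimal decision is close to a function that varies only in well-measured directions.

**Theorem 1.** *The function $\Phi$ is convex and nonincreasing on $\mathbb R_+^{\mathcal Q}$. For every data set $w$,*
$$\Phi(w)\le R(w)\le 2\,\Phi(w).$$
*More generally, if $w\in\mathbb R_+^{\mathcal Q}$, $t>0$, and $w'\ge tw$ is a data set, then $R(w')\le(1+1/t)\,\Phi(w)$.*

For intuition, take a linear program with uncertain costs and Gaussian queries. The map $F$ is constant inside each optimality cone and jumps across the walls between cones. The normals to these walls are the relevant extreme directions of Bennouna et al. Finiteness of $\mathcal E_w(G)$ forces the gradients of $G$ into the span of the queries, which mirrors their span condition.

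The function $\Phi$ makes that condition quantitative. A wall can be smoothed, at a cost governed by the standard error along its normal. It can also be ignored, at a cost governed by the probability of the region behind it. Theorem 1 says that this accounting is right up to a factor of two, however the walls interact.

**Corollary 1.** *For every task and every log-concave prior, the following hold.*

1. *If a data set $w$ dominates a convex combination $\sum_j\alpha_jw^j$ of data sets, then $R(w)\le2\sum_j\alpha_jR(w^j)$.*
2. *If two data sets satisfy $M_w\succeq M_{w'}$ on $\mathcal C$, then $R(w)\le 2R(w')$.*

The first statement limits the nonconcavity of the value of information. An average of any number of good designs is good, even if they use different experiments. The second is an approximate Blackwell comparison that requires only Fisher information.

### 3.2. An Algorithmically Tractable Characterization via Simulation

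Definition 2 involves a minimization over functions of $d$ variables. We now remove it.

Let $n\ge1$ be an integer such that $nw$ is a data set. Draw $\theta_0$ from the prior. Given $\theta_j$, simulate the outcomes of $nw$ under $\theta_j$, and draw $\theta_{j+1}$ from the posterior given these outcomes alone. This is the two-component Gibbs sampler. Stop at an independent time $T$ with $\mathbb P(T=j)=n^j/(n+1)^{j+1}$ for $j\ge0$, so that $\mathbb ET=n$.

**Theorem 2.** *Let $\Phi_n(w)=\mathbb E\,\ell\big(x^\star(\theta_0),x^\star(\theta_T)\big)$. Then*
$$\Phi_n(w)\le\Phi(w)\le(1+1/n)\,\Phi_n(w).$$

One sample of $\Phi_n(w)$ costs two solver calls. The rate $1/n$ requires no mixing assumption on the chain and no regularity of the task.

## 4. Data Collection

### 4.1. A Data Collection Algorithm for Noisy Observations

Each repetition of $q$ costs $\kappa_q\in(0,B]$, where $B$ is the budget. Let $\mathrm{OPT}$ be the infimum of $R(w)$ over data sets with $\sum_q\kappa_qw_q\le B$.

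The algorithm uses three oracles: the solver, evaluation of $\langle\phi(x),\phi(x')\rangle$, and a sampler for the prior, the outcomes and the posterior. All posteriors are log-concave, so under the usual input assumptions they can be sampled in polynomial time (Lovász and Vempala 2007). We minimize $\Phi$ by gradient descent on a smoothed objective, in the manner of Flaxman, Kalai and McMahan (2005).

> **Algorithm 1.** Input: accuracy $\eta\in(0,1)$.
>
> Set $N=|\mathcal Q|$, $\beta=\eta/4$, $h=\beta^2/N$, $n=\lceil 8N^2/\beta^4\rceil$ and $J=\lceil8N^3/\beta^6\rceil$. Let $\mathcal S=\{s:s_q\ge\beta/N,\ \sum_qs_q\le1\}$ and $w(s)_q=Bs_q/\kappa_q$.
>
> Let $\mathrm{Est}(s)$ run the chain of Section 3.2 with the data set $\lceil nw(s)\rceil$ and return $\ell(x^\star(\theta_0),x^\star(\theta_T))$.
>
> Start at any $s\in\mathcal S$ and repeat $J$ times:
>
> 1. Draw $u$ uniformly from $[0,1]^N$. Let $u^{q,a}$ denote $u$ with coordinate $q$ set to $a$.
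> 2. For each $q$, set $g_q=\big(\mathrm{Est}(s+hu^{q,1})-\mathrm{Est}(s+hu^{q,0})\big)/h$.
> 3. Replace $s$ by the projection of $s-hg/\sqrt{2NJ}$ onto $\mathcal S$.
>
> Return $w(\bar s)$, where $\bar s$ is the average of the $J$ points at which $g$ was computed.

**Theorem 3.** *Algorithm 1 makes $\mathrm{poly}(|\mathcal Q|,1/\eta)$ oracle calls in expectation. Its output $w$ costs at most $B$ and has the following properties.*

1. *If the queries are divisible, then $\mathbb E\,R(w)\le2(\mathrm{OPT}+\eta)$. More generally, $\mathbb E\,R(tw)\le(1+1/t)(\mathrm{OPT}+\eta)$ for every $t>0$.*
2. *In general, $\lceil w\rceil$ costs at most $B+\sum_q\kappa_q$, and $\mathbb E\,R(\lceil w\rceil)\le2(\mathrm{OPT}+\eta)$.*
3. *Suppose that all costs equal $1$ and $B$ is an integer. Suppose also that, for some $\Sigma\succ0$, the function $V(\theta)-\frac12\theta^\top\Sigma^{-1}\theta$ is convex and $I_q\preceq\rho\,\Sigma^{-1}$ on $\mathcal C$ for all $q$. Let $\hat w$ consist of $B$ experiments drawn independently with probabilities proportional to $w$. Then $\mathbb E\,R(\hat w)\le(2+\rho)(\mathrm{OPT}+\eta)$.*

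For a metric loss, Proposition 1 transfers each guarantee to $\mathrm{err}$ with the ratio doubled.

The number $\rho$ bounds the signal-to-noise ratio of a single experiment. As $\rho\to\infty$, one recovers selection from a finite menu of exact queries, which Bennouna et al. show is NP-hard.

### 4.2. Finding Small Data Sets of Exact Queries

We now take the observation model of Bennouna et al., in which a query $q$ reveals $q^\top\theta$ exactly. The prior is Gaussian, and after a change of variables it is $\mathcal N(0,I)$. Write $R(U)$ for the residual variance when the queries span the subspace $U$.

Fix $\eta\in(0,1/10]$. Call $\lambda_0\in(0,1]$ a *resolution* of the task if $\frac12\mathbb E\|F(\theta)-F(\theta')\|^2\le\eta$ when $\theta,\theta'$ are jointly Gaussian copies of the prior with cross-covariance $e^{-2\lambda_0}I$. Every task has a resolution, because this expectation tends to zero with $\lambda_0$.

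The algorithm starts from a slightly noisy observation of all of $\theta$. In each round, it protects the directions in which more noise would hurt most and raises the noise in the others.

> **Algorithm 2.** Input: $k$, $\gamma\in(0,1]$, $\eta$, and a resolution $\lambda_0$.
>
> Let $\lambda_t=(1+\gamma)^t\lambda_0$, and let $L$ be the least integer with $\lambda_L\ge\log(1/\eta)$. Set $U_0=\{0\}$ and $A_0=e^{-\lambda_0}I$. For $t=0,\dots,L-1$:
>
> 1. Let $G_t(z)=\mathbb E\,F\big(A_tz+(I-A_t^2)^{1/2}g\big)$, where $g\sim\mathcal N(0,I)$. Estimate by sampling the quadratic form $H_t(u)=\lambda_t\,\mathbb E\|\partial_uG_t(z)\|^2$ on $U_t^\perp$, where $z\sim\mathcal N(0,I)$.
> 2. Obtain $U_{t+1}$ by adding to $U_t$ the top $k(L+1)$ eigenvectors of the estimate, or all of them if there are fewer.
> 3. Let $A_{t+1}$ equal $A_t$ on $U_{t+1}$ and $e^{-\lambda_{t+1}}I$ on $U_{t+1}^\perp$.
>
> Return a basis of $U_L$.

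**Theorem 4.** *Algorithm 2 uses $\mathrm{poly}(d,k,L,1/\eta)$ operations and solver calls. It returns at most $kL(L+1)$ queries, where*
$$L=O\Big(\frac1\gamma\log\frac{\log(1/\eta)}{\lambda_0}\Big).$$
*With probability at least $1-\eta$,*
$$R(U_L)\le(1+2\gamma)\inf_{\dim U\le k}R(U)+3\eta .$$
*The same guarantee is achievable when both the algorithm and the infimum are restricted to queries in a given subspace.*

Only the logarithm of the resolution matters. It is small for combinatorial problems, by the isolation argument of Beier and Vöcking (2006).

**Proposition 2.** *Consider $\min_{x\in\mathcal X}c^\top x$ with $\mathcal X\subseteq\{0,1\}^d$ and the loss $\mathbf 1\{x\neq x'\}$. Let $c$ be Gaussian with a covariance matrix of condition number $\chi$. Then $\lambda_0=\eta^4/(64d^4\chi)$ is a resolution. Hence Algorithm 2 returns $O\big(k\gamma^{-2}\log^2(d\chi/\eta)\big)$ queries.*

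| Observations | Prior | Cost | Ratio for $R$ |
|---|---|---|---|
| Gaussian, divisible | Log-concave | $tB$ | $1+1/t$ |
| Exponential family | Log-concave | $B+\sum_q\kappa_q$ | $2$ |
| Exponential family, unit costs | Strongly log-concave | $B$ | $2+\rho$ |
| Exact linear | Gaussian | $kL(L+1)$ queries | $1+2\gamma$ |

*Table 1. Guarantees against the best data set of cost $B$, or of $k$ queries, up to a small additive error.*

## 5. Applications

### 5.1. Subway Line Design

Let the edge costs be uniform on a box, as suggested by the uncertainty set of Bennouna et al., and let field studies be divisible Gaussian queries. The solver is a shortest-path algorithm, and each posterior is a product of truncated Gaussians. Theorem 3 and Proposition 1 give the factor of four stated in the introduction. The guarantee persists under spatially correlated log-concave priors, and when a study measures a whole corridor.

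### 5.2. Hiring by Pairwise Comparisons

A committee must schedule $B$ comparisons before hiring under quotas. Candidate $i$ is preferred to candidate $j$ with log-odds $\theta_i-\theta_j$, so the Fisher information is at most $(e_i-e_j)(e_i-e_j)^\top/4$. Suppose the prior is Gaussian and each difference $\theta_i-\theta_j$ has variance at most $4$. Then $\rho\le1$.

Part 3 of Theorem 3 yields a schedule of exactly $B$ comparisons. The expected Hamming distance between the hired set and the optimal set is within a factor of six of that of the best schedule, up to the additive tolerance.

### 5.3. Uncertain Constraints

In a production problem with uncertain technology, prices and capacities, take $\theta=(A,b,c)$ and the loss $1-e^{-|x-x'|/\varepsilon}$. The optimal solution depends nonlinearly on $A$, and optimality cones no longer describe it. Theorems 1–4 still apply under their stated priors. If some variables are integer, only the solver changes.

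## 6. Conclusion: Limitations, Extensions and Open Problems

Under log-concave uncertainty, allocating noisy measurements to identify an optimal decision is a convex problem up to a factor of two. The result has the following limits.

1. *Average error.* Our guarantees are averages over the prior. They do not certify worst-case sufficiency, and they compare only non-adaptive data sets.
2. *Exact queries.* Theorem 4 requires a Gaussian prior. We do not know whether it extends to all log-concave priors, or whether its logarithmic overhead is necessary.
3. *Constants.* We do not know the best constant in Theorem 1, and we have not optimized the running times.
4. *Optimality gap.* Our loss compares the chosen decision with the optimal one. For the gap in objective value, no convex characterization exists, as the next result shows.

**Proposition 3.** *For every $t\ge1$ and $\eta>0$, there is a linear program with Gaussian costs and divisible coordinate queries with the following property. Each of several data sets permits an expected optimality gap of at most $\eta$. Given $t$ times their average, every rule has an expected gap of at least $1/2$.*

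Near-optimality can be reached by learning any one of many unrelated options, and splitting the budget among them then fails. Finding the classes of tasks for which the optimality gap admits efficient data collection remains open.

## Appendix A. Proof for Section 2

**Proof of Proposition 1.** Given $Y$, let $\theta'$ be an independent draw from the posterior. Then
$$R(w)=\tfrac12\,\mathbb E\|F(\theta)-F(\theta')\|^2=\mathbb E\,\ell(x^\star(\theta),x^\star(\theta')).$$
Since $x^\star(\theta')$ is a randomized rule, $\mathrm{err}(w)\le R(w)$. For any rule $\hat x$, the triangle inequality bounds the right-hand side by $2\,\mathbb E\,\ell(\hat x(Y),x^\star(\theta))$. ∎

## Appendix B. Proofs for Section 3

We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle_2$ for the norm and inner product of square-integrable $\ell^2$-valued functions under the prior. The symbol $\mathbb E_\theta$ denotes expectation over $Y$ given $\theta$.

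By (1), $\mathcal E_w(G)$ is nonincreasing in $w$, and $\mathcal E_{tw}(G)=\mathcal E_w(G)/t$. Consequently,
$$0\le\Phi\le1,\qquad \Phi(w)\le t\,\Phi(w')\quad\text{whenever } t\ge1\text{ and } w'\le tw.\tag{2}$$
The bound $\Phi\le1$ follows by taking $G=0$.

### B.1. Two Variance Inequalities

**Lemma 1 (Cramér–Rao).** *Let $w$ be a data set and $Z(Y)$ a bounded $\ell^2$-valued statistic. Then $G(\theta)=\mathbb E_\theta Z$ is smooth, and $\mathcal E_w(G)\le\mathbb E\|Z-G(\theta)\|^2$.*

*Proof.* The outcomes form an exponential family with log-partition function $\psi_w=\sum_qw_q\psi_q$. Its sufficient statistic $S$ has covariance $M_w(\theta)$. Because $\psi_w$ is finite everywhere, we may differentiate under the integral, which gives $\nabla G_i(\theta)=\mathrm{Cov}_\theta(Z_i,S)$. For every $u$,
$$2u^\top\nabla G_i(\theta)\le\mathrm{Var}_\theta(Z_i)+u^\top M_w(\theta)u .$$
Hence $|\nabla G_i|^2_{M_w^{-1}}\le\mathrm{Var}_\theta(Z_i)$. Sum over $i$ and average over the prior. ∎

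Brascamp and Lieb (1976, Theorem 4.1) proved the following. Suppose $e^{-W}$ is a probability density on $\mathbb R^d$, where $W$ is $C^2$ with positive definite Hessian. Then $\mathrm{Var}(g)\le\mathbb E|\nabla g|^2_{(\nabla^2W)^{-1}}$ for every $C^1$ function $g$ of finite variance. We need a standard extension.

**Lemma 2.** *Let $\nu\propto e^{-W-\psi}$ be a probability measure on $\mathcal C$. Assume that $W$ is convex on $\mathcal C$, and that $\psi$ is convex and $C^2$ on $\mathbb R^d$. Then every $g\in C^1(\mathcal C)\cap L^2(\nu)$ satisfies $\mathrm{Var}_\nu(g)\le\mathbb E_\nu|\nabla g|^2_{(\nabla^2\psi)^{-1}}$.*

*Proof.* Fix $\epsilon>0$ and a compact convex $\mathcal C_0\subset\mathcal C$ with nonempty interior. Modify $g$ outside a neighborhood of $\mathcal C_0$ so that it has compact support.

The convex functions $\theta\mapsto\min_{z\in\mathcal C_0}\{W(z)+j|\theta-z|\}$ are uniformly bounded below. They equal $W$ on $\mathcal C_0$ for large $j$ and tend to infinity elsewhere. Let $W_j$ be their mollifications at scale $j^{-2}$.

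Apply the Brascamp–Lieb theorem to $W_j+\psi+\epsilon|\theta|^2/2$, whose Hessian dominates $\nabla^2\psi+\epsilon I$. Let $j\to\infty$, using dominated convergence. This gives the inequality for the measure proportional to $e^{-W-\psi-\epsilon|\theta|^2/2}$ on $\mathcal C_0$, with the matrix $\nabla^2\psi+\epsilon I$ and hence also with $\nabla^2\psi$. Finally, let $\epsilon\to0$ and then $\mathcal C_0\uparrow\mathcal C$. ∎

The posterior density is proportional to $\exp(-V(\theta)+\theta^\top S-\psi_w(\theta))$. Apply Lemma 2 with $\psi=\psi_w$ to each coordinate of a smooth $G$, and average over $Y$. This gives
$$\mathbb E\big\|G-\mathbb E[G\mid Y]\big\|^2\le\mathcal E_w(G).\tag{3}$$

### B.2. Proof of Theorem 1 and Corollary 1

*Convexity.* By (1), $|v|^2_{M^{-1}}$ is a supremum of linear functions of $(v,M)$. So $\|F-G\|_2^2+\mathcal E_w(G)$ is jointly convex in $(G,w)$, and its infimum over $G$ is convex in $w$. Monotonicity was noted above.

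*Lower bound.* Let $Z=\mathbb E[F\mid Y]$ and $G(\theta)=\mathbb E_\theta Z$. The bias–variance decomposition and Lemma 1 give
$$R(w)=\|F-G\|_2^2+\mathbb E\|Z-G(\theta)\|^2\ge\|F-G\|_2^2+\mathcal E_w(G)\ge\Phi(w).$$

*Upper bound.* Let $Y$ be the outcomes of $w'\ge tw$, and let $G$ be smooth. The map $X\mapsto X-\mathbb E[X\mid Y]$ is an orthogonal projection. Apply it to $F=(F-G)+G$. By (3) and the Cauchy–Schwarz inequality,
$$\sqrt{R(w')}\le\|F-G\|_2+\sqrt{\mathcal E_w(G)/t}\le\sqrt{1+1/t}\,\sqrt{\|F-G\|_2^2+\mathcal E_w(G)} .$$
Taking the infimum over $G$ proves the theorem.

For part 1 of the corollary,
$$R(w)\le2\Phi(w)\le2\sum_j\alpha_j\Phi(w^j)\le2\sum_j\alpha_jR(w^j).$$
For part 2, $M_w\succeq M_{w'}$ implies $\mathcal E_w\le\mathcal E_{w'}$. Hence $R(w)\le2\Phi(w)\le2\Phi(w')\le2R(w')$. ∎

### B.3. Proof of Theorem 2

Let $Y$ be the outcomes of $nw$. The chain is stationary, with transition operator
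$$(KG)(\theta)=\mathbb E_\theta\,\mathbb E[G\mid Y].$$
Since $\langle G,KG'\rangle_2=\mathbb E\langle\mathbb E[G\mid Y],\mathbb E[G'\mid Y]\rangle$, the operator $K$ is self-adjoint with spectrum in $[0,1]$.

Put $D=n(I-K)$. Summing the geometric series gives $\sum_j\mathbb P(T=j)K^j=(I+D)^{-1}$. Also, $\frac12\mathbb E\|F(\theta_0)-F(\theta_j)\|^2=\langle F,(I-K^j)F\rangle_2$. Therefore
$$\Phi_n(w)=\langle F,D(I+D)^{-1}F\rangle_2=\min_{G}\big\{\|F-G\|_2^2+\langle G,DG\rangle_2\big\},$$
where the minimum is over all square-integrable $G$.

For smooth $G$, inequality (3) gives $\langle G,DG\rangle_2\le n\,\mathcal E_{nw}(G)=\mathcal E_w(G)$. Hence $\Phi_n(w)\le\Phi(w)$.

For the other direction, let
$$f=\frac1n\sum_{j\ge0}\Big(1-\frac1n\Big)^jK^jF .$$
This function is bounded and satisfies $(K+D)f=F$. Apply Lemma 1 to $Z=\mathbb E[f\mid Y]$. Then $G=Kf$ is smooth, and
$$\mathcal E_w(G)=n\,\mathcal E_{nw}(G)\le n\langle f,(K-K^2)f\rangle_2=\langle f,KDf\rangle_2 .$$
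Since $F-G=Df$,
$$\Phi(w)\le\langle f,(D^2+KD)f\rangle_2=\langle F,D(K+D)^{-1}F\rangle_2 .$$
For every $a\in[0,1]$,
$$\frac{1+n(1-a)}{a+n(1-a)}\le1+\frac1n .$$
The spectral theorem now gives $\Phi(w)\le(1+1/n)\Phi_n(w)$. ∎

## Appendix C. Proofs for Section 4

### C.1. Proof of Theorem 3

Let $\varphi(s)=\Phi(w(s))$. We first show that
$$\mathbb E\,\varphi(\bar s)\le\mathrm{OPT}+\eta.\tag{4}$$

*Restricting the domain.* If $s\ge0$ and $\sum_qs_q\le1$, then $s'=(1-\beta)s+(\beta/N)\mathbf 1$ lies in $\mathcal S$. By (2), $\varphi(s')\le\varphi(s)+\beta$. Since $\Phi\le R$ on data sets, $\min_{\mathcal S}\varphi\le\mathrm{OPT}+\beta$.

*Smoothing.* The function $\bar\varphi(s)=\mathbb E_u\varphi(s+hu)$ is convex. For $s\in\mathcal S$, we have $s\le s+hu\le(1+\beta)s$. So (2) gives $\varphi-\beta\le\bar\varphi\le\varphi$ on $\mathcal S$. The partial derivatives are
$$\partial_q\bar\varphi(s)=\mathbb E_u\big[\varphi(s+hu^{q,1})-\varphi(s+hu^{q,0})\big]/h .$$

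*Bias of the estimates.* At every evaluated point, $w=w(s)$ has coordinates at least $\beta/N$. Thus $w'=\lceil nw\rceil/n$ satisfies $w\le w'\le(1+N/(\beta n))w$. The mean of $\mathrm{Est}(s)$ is $\Phi_n(w')$. By Theorem 2 and (2), it differs from $\varphi(s)$ by at most
$$\frac1n+\frac N{\beta n}\le\frac{\beta h}4 .$$
So the conditional mean of $g$ is within $\beta/2$ of $\nabla\bar\varphi(s)$ in each coordinate.

*Descent.* Since $0\le\ell\le2$, we have $|g|\le2\sqrt N/h$. The set $\mathcal S$ has Euclidean diameter at most $\sqrt2$ and $\ell_1$-diameter at most $2$. Telescoping the squared distances of the iterates $s_j$ to any $s^*\in\mathcal S$ gives
$$\frac1J\sum_j g_j^\top(s_j-s^*)\le\frac{2\sqrt{2N}}{h\sqrt J}\le\beta .$$
Take expectations, and use convexity and the bias bound. This yields $\mathbb E\,\bar\varphi(\bar s)\le\min_{\mathcal S}\bar\varphi+2\beta$. The errors add up to $4\beta=\eta$, which proves (4).

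There are $2NJ$ runs of the chain, each of expected length $n$. Approximate samplers can be used, since their total variation error only adds to the bias.

Parts 1 and 2 follow from (4) and Theorem 1.

*Part 3.* Change variables so that $\Sigma=I$. Fix the output $w$ and scale it up so that $\sum_qw_q=B$, which does not increase $\Phi$. Apply Lemma 2 with $\psi=\psi_{\hat w}+|\theta|^2/2$. It shows that (3) holds for $\hat w$ with $M_{\hat w}$ replaced by $I+M_{\hat w}$.

Fix $\theta$, and write $M=M_w(\theta)$ and $\hat M=M_{\hat w}(\theta)$. Then $\mathbb E\hat M=M$. Let $v=Mu$. Writing $v=(M-\hat M)u+\hat Mu$ in (1) gives
$$|v|^2_{(I+\hat M)^{-1}}\le|(M-\hat M)u|^2+u^\top\hat Mu .$$
The vector $\hat Mu$ is a sum of $B$ independent terms, so
$$\mathbb E|(M-\hat M)u|^2\le\sum_qw_q|I_qu|^2\le\rho\,u^\top Mu .$$
Hence $\mathbb E|v|^2_{(I+\hat M)^{-1}}\le(1+\rho)|v|^2_{M^{-1}}$. This also holds trivially when $v$ is outside the range of $M$.

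Apply this bound to $v=\nabla G_i(\theta)$. The left-hand side of (3), averaged over $\hat w$, is then at most $(1+\rho)\mathcal E_w(G)$. As in Appendix B.2,
$$\sqrt{\mathbb E\,R(\hat w)}\le\|F-G\|_2+\sqrt{(1+\rho)\,\mathcal E_w(G)} .$$
By the Cauchy–Schwarz inequality, $\mathbb E\,R(\hat w)\le(2+\rho)\Phi(w)$. Combine this with (4). ∎

### C.2. Proof of Theorem 4

**Step 1: Estimating $H_t$.** On $U_t^\perp$, the matrix $A_t$ equals $e^{-\lambda_t}I$. Let $B_t=(I-A_t^2)^{1/2}$, and let $z,g,g'$ be independent standard Gaussian vectors. Differentiating the Gaussian density gives, for $u\in U_t^\perp$,
$$\partial_uG_t(z)=(e^{2\lambda_t}-1)^{-1/2}\,\mathbb E_g\big[F(A_tz+B_tg)\,g^\top u\big].$$
So $H_t$ is the restriction to $U_t^\perp$ of the matrix
$$\frac{\lambda_t}{e^{2\lambda_t}-1}\,\mathbb E\Big[\big\langle F(A_tz+B_tg),F(A_tz+B_tg')\big\rangle\,g\,g'^\top\Big].$$
The prefactor is at most $1/2$, and the random matrix has mean squared Frobenius norm at most $d^2$.

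Set $\xi=\eta/(4kL)$. In each round, symmetrize the average of $\lceil Ld^2/(\eta\xi^2)\rceil$ fresh samples. By Chebyshev's inequality, with probability at least $1-\eta$ all $L$ estimates are within $\xi$ in operator norm. Fix such a run.

**Step 2: Accounting for the loss.** Choose an orthonormal basis adapted to the chain $U_1\subseteq\dots\subseteq U_L$. Every $A_t$ is diagonal in this basis. Expand $F=\sum_\alpha F_\alpha h_\alpha$ in the corresponding orthonormal Hermite polynomials. Let $n_t(\alpha)$ be the degree of $h_\alpha$ in the coordinates of $U_t^\perp$. It is nonincreasing in $t$.

By Mehler's formula, $G_t=\sum_\alpha e^{-E_t(\alpha)}F_\alpha h_\alpha$, where
$$E_0=\lambda_0n_0,\qquad E_{t+1}=E_t+\gamma\lambda_tn_{t+1}.$$
Induction on $t$ gives
$$E_t\ge\lambda_tn_t,\qquad E_{t+1}\le(1+\gamma)E_t.\tag{5}$$
Differentiating the Hermite expansion gives, for $s\in\{t,t+1\}$,
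$$\operatorname{tr}\big(H_t|_{U_s^\perp}\big)=\sum_\alpha\lambda_t\,n_s\,e^{-2E_t}\|F_\alpha\|^2.\tag{6}$$

The definition of a resolution says that $\|F\|_2^2-\|G_0\|_2^2\le\eta$. By (5), the terms with $n_L>0$ contribute at most $e^{-2\lambda_L}\le\eta$ to $\|G_L\|_2^2$. Moreover, $R(U_L)=\|F\|_2^2-\sum_{\alpha:n_L=0}\|F_\alpha\|^2$. Using $1-e^{-x}\le x$ and (6), we obtain
$$R(U_L)\le2\eta+\sum_{t<L}\big(\|G_t\|_2^2-\|G_{t+1}\|_2^2\big)\le2\eta+2\gamma\sum_{t<L}\operatorname{tr}\big(H_t|_{U_{t+1}^\perp}\big).\tag{7}$$

**Step 3: Comparing with a competitor.** Let $\dim U\le k$, and let $P_U$ be the orthogonal projection onto $U$. Write
$$F=f+r,\qquad f=\mathbb E[F\mid P_U\theta],\qquad \delta=\|r\|_2^2=R(U).$$
Let $H_t^r$ be the form defined like $H_t$, with $r$ in place of $F$ and the same $A_t$. By (5), (6) and the bound $xe^{-2x}\le1/2$,
$$\operatorname{tr}H_t^r\le\delta/2 .$$

The smoothed version of $f$ depends on $z$ only through $P_UA_tz$. Since $A_t$ is scalar on $U_t^\perp$, this smoothed function is constant along $U_t^\perp\cap U^\perp$. Hence $H_t=H_t^r$ on that subspace, which has codimension at most $k$ in $U_t^\perp$.

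By eigenvalue interlacing, every eigenvalue of $H_t$ after the first $k(L+1)$ is at most $\delta/(2kL)$. The estimate is within $\xi$ of $H_t$, so $H_t$ has norm at most $\delta/(2kL)+2\xi$ on $U_{t+1}^\perp$.

Now split $U_{t+1}^\perp$ into its intersection with $U^\perp$ and an orthogonal complement of dimension at most $k$. This gives
$$\operatorname{tr}\big(H_t|_{U_{t+1}^\perp}\big)\le\operatorname{tr}\big(H_t^r|_{U_{t+1}^\perp}\big)+\frac\delta{2L}+2k\xi.\tag{8}$$

**Step 4: Summing over scales.** By (6) applied to $r$,
$$2\gamma\sum_{t<L}\operatorname{tr}\big(H_t^r|_{U_{t+1}^\perp}\big)=\sum_\alpha\|r_\alpha\|^2\sum_{t<L}2(E_{t+1}-E_t)e^{-2E_t}.$$
By (5), $e^{-2E_t}\le e^{-2x/(1+\gamma)}$ for all $x\in[E_t,E_{t+1}]$. So the inner sum is at most
$$\int_0^\infty2e^{-2x/(1+\gamma)}\,dx=1+\gamma .$$
Substituting into (7) and (8),
$$R(U_L)\le2\eta+(1+\gamma)\delta+\gamma\delta+4\gamma kL\xi\le(1+2\gamma)\delta+3\eta .$$
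Each of the $L$ rounds adds at most $k(L+1)$ queries.

**Step 5: Queries restricted to a subspace $S$.** Run the algorithm on $S$ with the target $\bar F=\mathbb E[F\mid P_S\theta]$. Its Hermite expansion is part of that of $F$, so $\lambda_0$ remains a resolution. The inner products of Step 1 are estimated without bias by drawing the two $S^\perp$ components independently. For $U\subseteq S$, the residual variance of $F$ equals $R(S)$ plus the residual variance of $\bar F$. The guarantee for $\bar F$ therefore implies the guarantee for $F$. ∎

### C.3. Proof of Proposition 2

Let $\sigma^2$ and $\chi\sigma^2$ be the smallest and largest eigenvalues of the covariance. Suppose the best and second-best objective values differ by at most $\Delta$, and let $j$ be a coordinate in which those two solutions differ.

Then the best solution with $x_j=1$ and the best solution with $x_j=0$ have values within $\Delta$ of each other. Given the other costs, this confines $c_j$ to an interval of length $2\Delta$. The conditional variance of $c_j$ is at least $\sigma^2$. A union bound over $j$ shows that the event has probability at most $d\Delta/\sigma$. Take $\Delta=\eta\sigma/(2d)$, so that this probability is at most $\eta/2$.

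For the correlated copy $c'$, we have $\mathbb E\|c-c'\|_1\le2d\sigma\sqrt{\chi\lambda_0}$. By Markov's inequality,
$$\mathbb P(\|c-c'\|_1>\Delta)\le4d^2\sqrt{\chi\lambda_0}/\eta=\eta/2 .$$
Outside these two events, $c$ and $c'$ have the same unique minimizer. ∎

## Appendix D. Proof for Section 6

**Proof of Proposition 3.** Split the variables into $N$ blocks of size $n$, with independent standard Gaussian costs. Let
$$\mathcal X=\Big\{x:\sum_{i\le N}\|x_i\|_\infty\le1/n\Big\}.$$
The optimal value is $-h(c)$, where $h(c)=\max_i\|c_i\|_1/n$. The smallest expected optimality gap given $Y$ is $\mathbb E\,h(c)-\mathbb E\,h(\mathbb E[c\mid Y])$. Gaussian concentration gives
$$\sqrt{2/\pi}\le\mathbb E\,h(c)\le\sqrt{2/\pi}+\sqrt{2\log N/n}.$$

Let $w^i$ measure each coordinate of block $i$ with precision $\lambda$. Its gap is at most
$$\sqrt{2/\pi}\,\Big(1-\sqrt{\lambda/(1+\lambda)}\Big)+\sqrt{2\log N/n}.$$
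The data set $\frac tN\sum_iw^i$ measures every coordinate with precision $p=t\lambda/N$. Its gap equals
$$\Big(1-\sqrt{p/(1+p)}\Big)\,\mathbb E\,h(c).$$
Choose $\lambda$, then $N$, then $n$ sufficiently large. The first gap is then at most $\eta$. The second is at least $1/2$, because $\sqrt{2/\pi}>1/2$. ∎
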